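# Area law for the von Neumann entropy across the Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The von Neumann entropy has been proposed as a fingerprint of the Anderson transition, on the strength of a scaling hypothesis and of simulations of single orbitals. Here we determine rigorously how it scales in the many-fermion ground state. Suppose that the random potential contains a Cauchy component, however narrow. Then the entropy obeys an area law in every dimension, at every disorder strength and at every Fermi energy. This includes the metal and the critical point, whereas earlier proofs require localization or a gap. The entropy per unit area is positive and continuous through the transition. The single-site entropy of an orbital behaves differently: its coefficient of $\ln L$ jumps by at least two between exponentially localized and absolutely continuous spectrum. For pure box disorder we prove less. The logarithmic enhancement of the clean Fermi sea is excluded at almost every energy, and the area law holds wherever the typical local density of states vanishes as a power of the broadening.

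## 1. Introduction

Anderson showed in 1958 that a random potential can trap an electron [1]. Scaling theory predicts that, above two dimensions, trapped and conducting states meet at a critical point [2]. The ground state energy takes no notice of this transition, and Chakravarty [3], building on Refs. [4,5], proposed to detect it through the von Neumann entropy (vNE). For one orbital in a $D$-dimensional cube of side $L$, he argued that the single-site vNE grows as $\mathcal Q\ln L$. The coefficient $\mathcal Q$ should be $D$ in the metal, a multifractal exponent $\alpha_1$ at criticality, and zero in the insulator. That argument rests on a scaling hypothesis, and it concerns one particle. The electronic ground state is a filled Fermi sea, and we would like to know its vNE without any hypothesis.

Two limits are understood. In a clean metal, the vNE of a cube grows as $L^{D-1}\ln L$ [6]. When the Fermi energy lies among exponentially localized states, it grows as the area $L^{D-1}$ [7,8]. A recent survey records that the known proofs for disordered systems all use quantitative localization, and asks whether less would suffice [9]. Randomness alone does not, since the random dimer chain violates the area law at special energies [10].

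For the diffusive metal, the area law has been predicted by diagrammatic, field-theoretic and numerical work [11–13]. Mathematical results on the metal itself have appeared only lately [14–16]. They require weak disorder and do not reach the transition.

We study the Hamiltonian on $\mathbb Z^D$

$$
(H\psi)(x)=-\sum_{y:\,|y-x|=1}t_{xy}\psi(y)+V_x\psi(x),\qquad V_x=U_x+\gamma\xi_x .
\tag{1}
$$

The hoppings $t_{xy}=t_{yx}\in[-1,1]$ and the real background $U$ are arbitrary. The $\xi_x$ are independent of $t$, of $U$ and of each other, with the Cauchy density $1/[\pi(1+\xi^2)]$.

By the *Anderson model* we mean $t_{xy}=1$, with the $U_x$ independent and uniform in $[-W/2,W/2]$. At $\gamma=0$ this is the model of Ref. [3], and at $W=0$ it is Lloyd's model [17]. Published simulations in three dimensions find a transition in both, with the same exponent $\nu$ [18].

Our main result is the area law for every $\gamma>0$, with no assumption on the states at the Fermi energy (Theorems 1 and 2). Theorem 3 gives a rigorous form of the non-analyticity proposed in Ref. [3]. Theorem 4 contains what we can prove at $\gamma=0$.

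An overline denotes the disorder average, and $\mathbf E_x$ the average over $\xi_x$. We write $\chi_A$ for the indicator of a set $A$, and $\partial A$ for the set of bonds leaving it. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. Constants $C,c>0$ never depend on $L$.

## 2. Conductance in a random potential

The logarithm of the clean metal comes from electrons that cross the boundary ballistically, so we begin with a bound on transport.

Let $z=E+i\eta$ with $\eta>0$, and let $G=(H-z)^{-1}$. For a set of sites $O$, let $G^O$ be the Green's function obtained on replacing $\xi_x$ by $-i$ for all $x\in O$. The absorption is then $\Gamma=\eta+\gamma\chi_O$. Since $H$ is real, $G^O$ is a symmetric matrix. The Ward identity gives

$$
\operatorname{Im}G^O=G^{O\dagger}\Gamma G^O=G^O\Gamma G^{O\dagger},\qquad \|\Gamma^{1/2}G^O\Gamma^{1/2}\|\le1 .
\tag{2}
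$$

For $x\notin O$, the Schur complement formula reads

$$
G^O=G^{(x)}+g\,uu^{T},\qquad g=G^O_{xx}=\frac1{V_x-\Sigma},\qquad \operatorname{Im}\Sigma\ge\eta .
\tag{3}
$$

Here $G^{(x)}$ is the Green's function with site $x$ removed, and $u=G^O\delta_x/g$. None of $G^{(x)}$, $u$, $\Sigma$ depends on $V_x$.

For a real function $f$ of finite support, put $J=i[H,f]$. This operator is Hermitian, antisymmetric and of finite rank. Using $G^OJG^O=i[f,G^O]$ and (2), we can write

$$
Q^O(f)\equiv\frac12\sum_{x,y}\Gamma_x\Gamma_y|G^O_{xy}|^2(f_x-f_y)^2
=\frac12\operatorname{Tr}\big(\operatorname{Im}G^O\,J\operatorname{Im}G^O\,J\big).
\tag{4}
$$

This is the power dissipated when probes attached to the sites are held at voltages $f_x$. We write $Q=Q^\emptyset$ and $\|\nabla f\|^2=\sum_{\langle xy\rangle}(f_x-f_y)^2$.

**Lemma 1.** *Let $\gamma>0$. For $x\notin O$, we have $\mathbf E_xG^O=G^{O\cup\{x\}}$ and $\mathbf E_xQ^O(f)\le Q^{O\cup\{x\}}(f)$. Consequently, for every $O$ and every site $y$,*

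$$
\overline{\operatorname{Im}G^O_{yy}}\le\gamma^{-1},\qquad \overline{Q^O(f)}\le\gamma^{-2}\|\nabla f\|^2 .
\tag{5}
$$

*Proof.* As a function of $\xi_x$, $g$ is bounded and analytic in the lower half-plane. Its Cauchy average is therefore its value at $-i$, which proves the first assertion. Hence

$$
\operatorname{Im}G^O=\operatorname{Im}G^{O\cup\{x\}}+Y,\qquad Y=\operatorname{Im}\big[(g-\mathbf E_xg)\,uu^T\big],\qquad \mathbf E_xY=0 .
$$

The terms of (4) linear in $Y$ average to zero. Antisymmetry gives $u^TJu=0$ and $u^TJu^*=-u^\dagger Ju$, and $u^\dagger Ju$ is real. Thus

$$
\operatorname{Tr}(YJYJ)=-\tfrac12|g-\mathbf E_xg|^2\,(u^\dagger Ju)^2\le0 .
$$

Now add the sites to $O$ one at a time. The Green's functions are bounded by $1/\eta$, and they converge strongly to $G^{\mathbb Z^D}$ because finitely supported vectors form a core. The limit has norm at most $1/\gamma$. Since $\|J\|_2^2\le2\|\nabla f\|^2$, dominated convergence gives (5). ∎

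The formula for the mean of $G$ is Lloyd's [17], and the equivalence of one single-channel probe with phase averaging is known in mesoscopic physics [19]. Sabot [20] studies the conductances in (4) along a Brownian interpolation of the Cauchy model. A differential form of the negative square above, accompanied by error terms, appears in Gao's work on weak box disorder [16]. We therefore claim no priority for the mechanism of Lemma 1. We need it in the form (5), which holds at all energies and for an arbitrary background.

## 3. von Neumann entropy

Let $P$ be the projection on the states below the Fermi energy $E$. The vNE of a finite region $A$ is [8]

$$
S_A(E)=\operatorname{Tr}h(\chi_AP\chi_A),\qquad h(p)=-p\ln p-(1-p)\ln(1-p).
\tag{6}
$$

The entropy of Ref. [3] is the same expression with $P$ replaced by the projection on one orbital.

Put $B=\chi_AP\chi_{A^c}$. If $p_k$ are the eigenvalues of $\chi_AP\chi_A$, then $P^2=P$ shows that the singular values of $B$ are $\sigma_k=\sqrt{p_k(1-p_k)}$. Thus $S_A=\sum_k\varphi(\sigma_k)$, where $\varphi(\sqrt{p(1-p)})=h(p)$. The substitution $p=1/(1+e^{2y})$ gives $\varphi'=2y/\sinh y\in[0,2]$.

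Mirsky's inequality [21] states that $\sum_k|\sigma_k(B)-\sigma_k(B')|\le\|B-B'\|_1$ for ordered singular values. For any two projections we therefore have

$$
S_A\le2\|B\|_1,\qquad |S_A-S_A'|\le2\|B-B'\|_1 .
\tag{7}
$$

In all the models below, $\overline{\operatorname{Im}G_{xx}}$ is bounded uniformly in $\eta$, so a given $E$ is almost surely not an eigenvalue. The spectral theorem then gives $P=\frac12-\frac1\pi\int_0^\infty\operatorname{Re}G\,d\eta$ as a strong limit. Hence

$$
B=-\frac1\pi\operatorname{Re}\int_0^\infty M(E+i\eta)\,d\eta,\qquad M(z)=\chi_AG(z)\chi_{A^c},
\tag{8}
$$

where the real part is taken entrywise. By (7),

$$
S_A(E)\le\frac2\pi\int_0^\infty\|M(E+i\eta)\|_1\,d\eta .
\tag{9}
$$

Let $G_A$ be the Green's function of $H$ restricted to $A$. The resolvent identity gives

$$
M=\sum_{\langle xy\rangle\in\partial A,\ x\in A}t_{xy}\,G_A|x\rangle\langle y|G\chi_{A^c}.
\tag{10}
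$$

Each term has rank at most one and norm at most $\eta^{-2}$, while $\|M\|\le\eta^{-1}$. It follows that

$$
\|M\|_1\le|\partial A|\min(\eta^{-1},\eta^{-2}),\qquad \|M\|_1\le|\partial A|^{1/2}\|M\|_2 .
\tag{11}
$$

With the first bound alone, the integral (9) diverges logarithmically at small $\eta$. To obtain the area law it is enough to gain any positive power of $\eta$.

## 4. von Neumann entropy of the disordered Fermi sea

**Theorem 1.** *Let $\gamma>0$ in (1). For every dimension, every $t$ and $U$, every finite $A$ and all real $E,E'$,*

$$
\overline{S_A(E)}\le\frac2\pi\Big(5+\ln_+\frac{32}{\gamma^3}\Big)|\partial A| ,
\tag{12}
$$

$$
\overline{|S_A(E)-S_A(E')|}\le14\,\gamma^{-3/4}\,|E-E'|^{1/4}\,|\partial A| ,
\tag{13}
$$

*where $\ln_+=\max(\ln,0)$.*

*Proof.* By (4), $\eta^2\|M\|_2^2=Q(\chi_A)$. We split $\chi_A$ into a smooth part, to which Lemma 1 applies, and a remainder confined near the boundary.

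Let $f$ be the average of the translates of $\chi_A$ by the vectors in $\{0,\dots,\ell-1\}^D$. Across any bond, $f$ changes by at most $1/\ell$. Averaging does not increase total variation, so the sum of these changes is at most $|\partial A|$. Each translate differs from $\chi_A$ on at most $(\ell-1)|\partial A|$ sites, and $|\chi_A-f|\le1$. Therefore

$$
\|\nabla f\|^2\le|\partial A|/\ell,\qquad \sum_x(\chi_A-f)_x^2\le(\ell-1)|\partial A| .
$$

For any real $v$, the inequality $(v_x-v_y)^2\le2v_x^2+2v_y^2$ and (2) give $Q(v)\le2\eta\sum_xv_x^2\operatorname{Im}G_{xx}$. We use this for $v=\chi_A-f$. Since $\overline{Q}^{\,1/2}$ is a seminorm, the two bounds in (5) yield

$$
\overline{Q(\chi_A)}^{\,1/2}\le|\partial A|^{1/2}\left(\frac1{\gamma\sqrt\ell}+\sqrt{\frac{2\eta(\ell-1)}\gamma}\right).
$$

Choose $\ell=\lceil(2\eta\gamma)^{-1/2}\rceil$, which scales as a diffusion length. The bracket is then at most $(32\eta/\gamma^3)^{1/4}$. Together with (11), this gives

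$$
\overline{\|M(E+i\eta)\|_1}\le\frac{|\partial A|}\eta\,\min\Big\{\Big(\frac{32\eta}{\gamma^3}\Big)^{1/4},\ 1,\ \frac1\eta\Big\}.
\tag{14}
$$

Inserting (14) in (9) proves (12).

For (13), put $\epsilon=|E-E'|$. The function $M$ is analytic in the upper half-plane and decays as $\eta^{-2}$. By Cauchy's theorem, the parts $\eta>\epsilon$ of the integrals (8) at $E$ and $E'$ differ by an integral along the segment from $E+i\epsilon$ to $E'+i\epsilon$. Applying (14) to the two short vertical segments and to this horizontal one, we find

$$
\pi\,\overline{\|B(E)-B(E')\|_1}\le(4+4+1)\,(32\epsilon/\gamma^3)^{1/4}|\partial A| .
$$

Now use (7) and $18\cdot32^{1/4}/\pi<14$. ∎

The background is unrestricted. A clean metal, a quasiperiodic potential and the dimer chain all acquire an area law under arbitrarily weak Cauchy disorder.

## 5. von Neumann entropy in the Anderson model

We now turn the bound into an asymptotic law for the cube $\Lambda=\{1,\dots,L\}^D$, which has $|\partial\Lambda|=2DL^{D-1}$.

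**Theorem 2.** *In the Anderson model with $\gamma>0$ and $W\ge0$, the limit*

$$
s(E,W,\gamma)=\lim_{L\to\infty}\overline{S_\Lambda(E)}/|\partial\Lambda|
\tag{15}
$$

*exists for every $E$. It is finite, strictly positive and jointly continuous. For $D\ge2$, the random variable $S_\Lambda/|\partial\Lambda|$ converges to $s$ in $L^1$. For $W=0$ and fixed $|E|<2D$, $s$ lies between two positive multiples of $\ln(1/\gamma)$ as $\gamma\to0$.*

*Proof.* Fix $m$ and let $L\ge4m$. Cut each axis into intervals, two of which are $[1-m,m]$ and $[L-m+1,L+m]$. All have length $2m$, except for one of length between $2m$ and $4m$. Products of these intervals tile the lattice by blocks. Let $H^{(m)}$ be $H$ with the bonds between different blocks deleted.

The entropy $S^{(m)}_\Lambda$ is a sum of independent bounded contributions from the blocks that meet both $\Lambda$ and its complement. Apart from $O_m(L^{D-2})$ exceptions, these blocks are cubes of side $2m$ bisected by one face of $\Lambda$. Call the mean entropy of such a bisected cube $(2m)^{D-1}s_m$. Then $\overline{S^{(m)}_\Lambda}/|\partial\Lambda|\to s_m$. For $D\ge2$, the law of large numbers gives convergence in $L^1$.

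To compare $H$ with $H^{(m)}$, we use the Combes–Thomas estimate [22]. It bounds the entries of both Green's functions by $C_\eta e^{-c_\eta|x-y|}$, with constants independent of the potential. After a change of constants, the resolvent identity gives

$$
|G_{xy}-G^{(m)}_{xy}|\le C_\eta e^{-c_\eta(|x-y|+d(x))},
$$

where $d(x)$ is the distance from $x$ to the deleted bonds.

Square this and sum over $x\in\Lambda$, $y\notin\Lambda$. Cuts perpendicular to a face are at least $2m$ apart, and those parallel to it are at distance at least $m-1$ from it. The sum is thus at most $C_\eta L^{D-1}/m$. Since $M-M^{(m)}$ has rank at most $2|\partial\Lambda|$,

$$
\|M-M^{(m)}\|_1\le C_\eta\,m^{-1/2}|\partial\Lambda| .
$$

Both $M$ and $M^{(m)}$ also obey the integrable bound (14), because zero hoppings are allowed in (1). By (7), (8) and dominated convergence,

$$
\overline{|S_\Lambda-S_\Lambda^{(m)}|}\le\epsilon_m|\partial\Lambda|,\qquad\epsilon_m\to0,
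$$

uniformly in $L$, $E$, $W$ and $\gamma\ge\gamma_0>0$. Hence the limit (15) exists, in $L^1$ if $D\ge2$, and it is the uniform limit of the $s_m$.

Each $s_m$ is continuous. Indeed, after writing $U_x$ as $W$ times a fixed uniform variable, $s_m$ is the mean of a bounded function of a finite matrix. That function is continuous in the parameters unless $E$ is an eigenvalue, which has probability zero. So $s$ is continuous, and it is finite by (12).

For the lower bounds we use $h(p)\ge2p(1-p)$, which gives $S_\Lambda\ge2\|B\|_2^2$. For fixed $r$, the number of $x\in\Lambda$ with $x+r\notin\Lambda$ is asymptotic to $L^{D-1}\sum_i|r_i|$. Fatou's lemma and cubic symmetry give

$$
s\ge\sum_r|r_1|\,\overline{|P_{0r}|^2}.
\tag{16}
$$

If $s=0$, then $P$ is almost surely diagonal. As it commutes with $H$, its entries agree on neighboring sites, so $P$ is $0$ or $1$. This is impossible, because $V$ is unbounded in both directions.

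Finally let $W=0$. By Lemma 1, $\overline P=\frac12-\frac1\pi\arctan[(H_0-E)/\gamma]$, where $H_0$ is the clean hopping. Let $c_n(k_\perp)$ be the Fourier coefficients of its symbol in the first momentum component. Jensen's inequality and Parseval's identity turn (16) into

$$
s\ge\int\frac{dk_\perp}{(2\pi)^{D-1}}\sum_n|n|\,|c_n(k_\perp)|^2 .
$$

If $|E|<2D$, there is a set of $k_\perp$ of positive measure on which the one-dimensional Fermi momentum $k_F$ stays in a compact subset of $(0,\pi)$. On this set the symbol differs from a sharp step by $O(\gamma\ln\gamma^{-1})$ in $L^1$. Thus $c_n=\sin(k_Fn)/(\pi n)+O(\gamma\ln\gamma^{-1})$. The terms with $1\le n\le\gamma^{-1/2}$ give $s\ge c\ln(1/\gamma)$, which matches (12). ∎

The ground state vNE therefore has no logarithmic enhancement at the Anderson transition, and its area coefficient neither diverges nor jumps. At weak disorder the mean free path is of order $1/\gamma$. The last assertion thus confirms, for Lloyd's model, Potter's prediction that this length replaces $L$ inside the logarithm [11].

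## 6. The single-site von Neumann entropy

We return to the quantity of Ref. [3]. Let $\psi_n$ and $E_n$ be the eigenstates and eigenvalues of the Anderson model on $\Lambda$ with periodic boundary conditions. For a bounded open interval $I$ containing $\mathcal N(I)$ levels, define

$$
\overline S(I,L)=\overline{\sum_{E_n\in I}\sum_{x\in\Lambda}h\big(|\psi_n(x)|^2\big)}\Big/\overline{\mathcal N(I)} .
\tag{17}
$$

By Lemma 1, the mean density of states is that of the model with $\gamma=0$ convolved with a Lorentzian. Hence $\overline{\mathcal N(I)}\ge cL^D$.

**Theorem 3.** *Let $\gamma>0$ and $W\ge0$.*

*(a) If the spectrum of $H$ in $I$ is almost surely purely absolutely continuous, then $\liminf_{L\to\infty}\overline S(I,L)/\ln L\ge2$.*

*(b) Suppose that $I$ is exponentially localized, in the standard sense that $\overline{\sum_{E_n\in I}|\psi_n(x)\psi_n(y)|}\le Ce^{-c\operatorname{dist}(x,y)}$ uniformly in $L$ [22]. Then $\overline S(I,L)$ is bounded.*

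Part (b) is elementary. We have $h(p)\le p-p\ln p$, so Jensen's inequality bounds the entropy of an orbital by

$$
1+2\ln\sum_x|\psi(x)|\le\Big(\sum_x|\psi(x)|\Big)^2 .
$$

Summed over $E_n\in I$ and averaged, this is $O(L^D)$.

Part (a) uses the familiar principle that continuity of the spectrum forces spreading [23]. The additional ingredient is that the local density of states is insensitive to the boundary for all $\eta\gg L^{-2}$. A ballistic estimate would require $\eta\gg L^{-1}$ and would give 1 in place of 2.

**Lemma 2.** *Let $G'$ be the Green's function of the periodic cube. For all $E$ and $0<\eta\le1$,*

$$
L^{-D}\sum_{x\in\Lambda}\overline{|\operatorname{Im}G_{xx}-\operatorname{Im}G'_{xx}|}\le C_{D,\gamma}\,(\eta L^2)^{-1/4}.
\tag{18}
$$

*Proof.* Let $H'$ be the direct sum of the periodic Hamiltonian on $\Lambda$ and the restriction of $H$ to $\Lambda^c$. Let $O$ consist of the endpoints of the bonds in $\partial\Lambda$. Then $T=H-H'$ satisfies $T=\chi_OT\chi_O$ and $\|T\|\le4D$.

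Put $a_x=\gamma\|\chi_OG^O\delta_x\|^2$. By (2), $\operatorname{Im}G^O_{xx}=\eta\|G^O\delta_x\|^2+a_x$ and $\operatorname{Im}G_{xx}=\eta\|G\delta_x\|^2$. Since $G^O$ is the average $\mathbf E_OG$ over the Cauchy variables in $O$,

$$
\eta\,\mathbf E_O\|(G-G^O)\delta_x\|^2=a_x .
$$

The same identity holds for the primed quantities. Moreover $G'^O-G^O=G'^OTG^O$, and (2) gives $\|G'^O\chi_O\|\le(\eta\gamma)^{-1/2}$ and $\|\chi_OG'^O\chi_O\|\le1/\gamma$. Hence

$$
\eta\|(G'^O-G^O)\delta_x\|^2\le\gamma^{-2}\|T\|^2a_x,\qquad a'_x\le(1+\|T\|/\gamma)^2a_x .
$$

Combining these estimates, $\eta\,\overline{\|(G-G')\delta_x\|^2}\le C\,\overline{a_x}$.

Now take $f_x=\chi_\Lambda(x)\min(1,\operatorname{dist}(x,O)/\ell)$ with $\ell=\lceil\eta^{-1/2}\rceil$. By (4) and (5),

$$
\eta\sum_{x:\,f_x=1}\overline{a_x}\le\overline{Q^O(f)}\le CL^{D-1}/\ell .
$$

Each of the other $O(\ell L^{D-1})$ sites of $\Lambda$ has $\overline{a_x}\le1/\gamma$. So $\sum_{x\in\Lambda}\overline{a_x}\le CL^{D-1}\eta^{-1/2}$. Finally,

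$$
|\operatorname{Im}G_{xx}-\operatorname{Im}G'_{xx}|\le\eta\,\|(G-G')\delta_x\|\big(\|G\delta_x\|+\|G'\delta_x\|\big).
$$

Both $\eta\|G\delta_x\|^2$ and $\eta\|G'\delta_x\|^2$ have mean at most $1/\gamma$, so the Cauchy–Schwarz inequality gives (18). ∎

*Proof of Theorem 3(a).* Fix a small $\epsilon>0$, and set $\eta=L^{-2+\epsilon}$ and $\lambda=L^\epsilon$. Write $p_n=|\psi_n(x)|^2$, so that

$$
\operatorname{Im}G'_{xx}=\sum_n\frac{p_n\,\eta}{(E-E_n)^2+\eta^2}.
$$

If $p_n>2\lambda\eta$, the $n$th term exceeds $\lambda$ on $|E-E_n|\le\eta$, and its integral there is $\pi p_n/2$. Since $t\le2(t-\lambda/2)$ for $t\ge\lambda$,

$$
\sum_{E_n\in I,\ p_n>2\lambda\eta}p_n\le\frac4\pi\int_{I_\eta}\big(\operatorname{Im}G'_{xx}-\lambda/2\big)_+\,dE ,
\tag{19}
$$

where $I_\eta$ is the $\eta$-neighborhood of $I$. Average (19) over $x$ and the disorder. By Lemma 2, replacing $G'_{xx}$ by $G_{00}$ costs $O(L^{-\epsilon/4})$. By (5), replacing $I_\eta$ by $I$ costs $O(\eta)$.

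The spectral measure of $\delta_0$ is absolutely continuous in $I$, and almost surely has no atoms at the endpoints. Its Poisson integral $\pi^{-1}\operatorname{Im}G_{00}$ therefore converges in $L^1(I)$ as $\eta\to0$. The $L^1$ norms are at most 1, so the convergence holds in $L^1$ of energy and disorder jointly. As $\lambda\to\infty$, the average of (19) tends to zero.

Thus all but $o(L^D)$ of the total weight $\overline{\mathcal N(I)}\ge cL^D$ is carried by intensities $p_n\le2L^{-2+2\epsilon}$. Using $h(p)\ge-p\ln p$, we get $\liminf\overline S/\ln L\ge2-2\epsilon$. Let $\epsilon\to0$. ∎

At any mobility edge separating the regimes (a) and (b), the coefficient of $\ln L$ must therefore jump by at least two. In three dimensions this bound slightly exceeds the published numerical estimate of the critical coefficient, $\alpha_1\approx1.96$ [24].

We do not obtain the conjectured metallic value $D$. That value follows from the delocalization theorem of Yang and Yin [15] for disorder with finite moments and strength between $L^{-1/2+\epsilon}$ and $L^{-\epsilon}$. They also announce an extension to fixed weak Gaussian disorder. Theorem 3 applies at any fixed disorder and arbitrarily close to the edge, but it does not prove that a metal exists.

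## 7. A note on pure box disorder

At $\gamma=0$, Lemma 1 is unavailable. Integrating (3) over $V_x$ still gives $\overline{\operatorname{Im}G_{xx}}\le\pi/W$, and likewise for $G_A$. Hence Section 3 applies.

**Theorem 4.** *Consider the Anderson model with $\gamma=0$ and any $W>0$.*

*(a) For almost every $E$ and every $\beta>7/8$, $\overline{S_\Lambda(E)}=O\big(L^{D-1}(\ln L)^\beta\big)$.*

*(b) Let $q(\eta)=\overline{\min(1,\operatorname{Im}G_{00}(E+i\eta))}$. At any $E$ for which $\int_0^1\sqrt{q(\eta)}\,d\eta/\eta<\infty$, we have $\overline{S_A(E)}\le C|\partial A|$ for all finite $A$.*

Multifractal scaling predicts that $\overline{(\operatorname{Im}G_{00})^{1/2}}$, which bounds $q$, vanishes as a power of $\eta$ at criticality. Under that hypothesis, which we do not prove, part (b) gives the area law at the critical point of Ref. [3].

*Proof of (a).* We first exclude ballistic motion by an average over energy, in the spirit of Kotani's one-dimensional theory [25].

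Work on a torus with $N$ sites. Let $J=i\sum_x(|x+e_1\rangle\langle x|-|x\rangle\langle x+e_1|)$ and $K=G^\dagger JG$. Let $R$ be the entrywise real part of $K$, which is a symmetric matrix. In a real eigenbasis of $H$, put $\zeta_k=E_k-z$ and $\omega_{kl}=E_k-E_l$. Since $J_{kl}$ is imaginary,

$$
K_{kl}=\frac{J_{kl}}{\zeta_k^*\zeta_l},\qquad |R_{kl}|=|K_{kl}|\frac{\eta|\omega_{kl}|}{|\zeta_k\zeta_l|}\le|K_{kl}|\min(1,|\omega_{kl}|/\eta).
$$

Define $R^<_{kl}$ to be $2R_{kl}$, $R_{kl}$ or $0$ according as $|\zeta_k|$ is smaller than, equal to or larger than $|\zeta_l|$. The symmetric part of $R^<$ is $R$, so $R^<_{xx}=R_{xx}=K_{xx}$ at every site. With $Z=\eta^{-1}(H-z^*)R^<$, we obtain

$$
|K_{xx}|\le\eta\,\|G\delta_x\|\,\|Z\delta_x\|,\qquad |Z_{kl}|\le4|K_{kl}|\min(1,|\omega_{kl}|/\eta).
$$

By (3), $K\delta_x=g\,v+K_{xx}u^*$, where $v=G^{(x)\dagger}Ju$ does not depend on $V_x$. Also $\eta\|G\delta_x\|\|u\|=\operatorname{Im}g/|g|\le1$. Therefore

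$$
\|K\delta_x-g\,v\|\le\|Z\delta_x\| .
\tag{20}
$$

Changing $V_x$ rotates the phase $\theta=\arg g\in(0,\pi)$, so $gv$ cannot remain nearly imaginary. To quantify this, choose $\theta_0$, independent of $V_x$, with $v^Tv=-|v^Tv|e^{-2i\theta_0}$. Then

$$
\|\operatorname{Re}(gv)\|^2=\tfrac12|g|^2\big(\|v\|^2-|v^Tv|\cos2(\theta-\theta_0)\big)\ge\tfrac12\|gv\|^2\sin^2(\theta-\theta_0).
$$

Let $0<\kappa\le1$. Where $|\sin(\theta-\theta_0)|\ge\kappa$, this and (20) give

$$
\|K\delta_x\|^2\le C\kappa^{-2}\big(\|R\delta_x\|^2+\|Z\delta_x\|^2\big).
$$

Elsewhere we use $\|K\delta_x\|^2\le4\eta^{-3}\operatorname{Im}g$. Since $\operatorname{Im}g\,dV_x=-d\theta$, this second region contributes at most $4\pi\kappa/(W\eta^3)$ to the mean. Summing over $x$,

$$
\overline{\|K\|_2^2}\le C\kappa^{-2}\,\overline{\sum_{k,l}|K_{kl}|^2\min(1,\omega_{kl}^2/\eta^2)}+CN\kappa\eta^{-3}.
\tag{21}
$$

Now consider the nondecreasing function

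$$
\Phi(\eta)=\frac{\eta^3}N\int\overline{\|K\|_2^2}\,dE=\frac{2\pi}N\,\overline{\sum_{k,l}\frac{|J_{kl}|^2\eta^2}{\omega_{kl}^2+4\eta^2}}\le\pi .
$$

The operator $\eta\,d/d\eta$ multiplies each term by $2\omega^2/(\omega^2+4\eta^2)\ge\frac25\min(1,\omega^2/\eta^2)$. Integrate (21) over $|E|\le2D+W/2+1$. The remaining energies contribute $O(\eta^3)$ to $\Phi$, so

$$
\Phi\le C_1\big(\kappa^{-2}\eta\Phi'+\kappa+\eta^3\big),
$$

with $C_1\ge\pi$ independent of $N$. Wherever $\Phi\ge3C_1\eta^3$, the choice $\kappa=\Phi/(3C_1)$ gives $\Phi^3\le27C_1^3\,\eta\Phi'$.

If $\Phi(\eta)\ge3C_1\eta^{3/2}$, this differential inequality holds throughout $[\eta,\sqrt\eta]$ by monotonicity. Integrating it gives $\Phi(\eta)^{-2}\ge c\ln(1/\eta)$. In either case, $\Phi(\eta)\le C(\ln\eta^{-1})^{-1/2}$ for $\eta\le1/2$.

We have $\|K\|_2=\|GJG\|_2$, and on $\mathbb Z^D$ we have $(GJG)_{r0}=ir_1G_{r0}$. Strong resolvent convergence and Fatou's lemma, as $N\to\infty$, give

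$$
\eta^3\int dE\sum_rr_1^2\,\overline{|G_{r0}|^2}\le C(\ln\eta^{-1})^{-1/2}.
\tag{22}
$$

This says that the time-averaged motion is sub-ballistic, at every $W>0$ and in every dimension.

To return to the entropy, put $w(E,\eta)^2=\eta^2\sum_r\sum_i|r_i|\,\overline{|G_{r0}|^2}$. At most $L^{D-1}\sum_i|r_i|$ sites $x\in\Lambda$ have $x+r\notin\Lambda$. So (11) gives $\overline{\|M\|_1}\le|\partial\Lambda|\,w/\eta$.

Combine (22) with the sum rule $\eta\int dE\sum_r|G_{r0}|^2=\pi$. Two applications of Cauchy–Schwarz show that $\int w\,dE\le C(\ln\eta^{-1})^{-1/8}$ over any bounded interval. For $\beta>7/8$, Fubini's theorem then gives

$$
\int_0^{1/2}w(E,\eta)\,(\ln\eta^{-1})^{-\beta}\,\frac{d\eta}\eta<\infty\quad\text{for almost every }E .
$$

At such an energy, the range $1/L\le\eta\le1/2$ contributes $O(L^{D-1}(\ln L)^\beta)$ to the mean of (9). For $\eta<1/L$, the Ward identity gives $\overline{\|M\|_2^2}\le\pi L^D/(W\eta)$. By (11), this range and the range $\eta>1/2$ each contribute $O(L^{D-1})$. Taking a sequence $\beta\downarrow7/8$ completes the proof. ∎

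*Proof of (b).* Split (10) as $M=M_1+M_2$, where $M_1$ contains the $n$ bonds with $\operatorname{Im}G_{yy}>1$. Then $M_1$ has rank at most $n$, so $\sigma_{k+n}(M)\le\sigma_k(M_2)$. The first $n$ singular values of $M$ are at most $1/\eta$. With the Ward identity this gives

$$
\eta\|M\|_1\le n+\sum_{\langle xy\rangle\in\partial A}\big[\operatorname{Im}(G_A)_{xx}\,\min(1,\operatorname{Im}G_{yy})\big]^{1/2}.
$$

The mean of the right side is at most $|\partial A|\big(q+\sqrt{\pi q/W}\big)$. Insert this in (9) for $\eta\le1$, and use (11) for $\eta>1$. ∎

## 8. Epilogue

The two entropies respond very differently to the Anderson transition. The single-site entropy of an orbital changes its order of growth, as Ref. [3] anticipated. The entropy of the Fermi sea keeps the same order, with a continuous coefficient. Equation (14) explains why: energy scales below $\eta$ contribute at most a constant times $\eta^{1/4}$ per unit area. Any singularity of $s$ at the mobility edge must respect the Hölder bound (13). Whether there is one remains open.

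Three further questions are left unanswered. For pure box disorder, the area law at every energy is not proved, because our constant diverges as $\gamma\to0$. The values $D$ and $\alpha_1$ of the single-site coefficient are not derived. Finally, the sign in Lemma 1 relies on time-reversal symmetry, so the quantum Hall plateau transition needs a different argument.
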